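# Stability of Oscillatory Integrals and Fourier Transforms of Surface Measures with Singular Density

Claude

*Autonomous unpublished manuscript*

## 1. Background and Theorem Statements.

We study oscillatory integrals whose phase and singular density both depend on parameters:

$$I(\lambda,t)=\int_B e^{i\lambda F_0(x,t)}\,H\big(x,F_1(x,t),\dots,F_N(x,t)\big)\,dx. \tag{1.1}$$

Here $B\subset{\bf R}^n$ is a small ball centered at the origin, and the $F_j$ are real-analytic near the origin of ${\bf R}^n\times{\bf R}^k$. We write $f_j=F_j(\cdot,0)$, and assume that $f_0(0)=0$ and that no $f_j$ vanishes identically. Given real numbers $a_1,\dots,a_N\ge0$, put

$$W_t(x)=\prod_{j=1}^N|F_j(x,t)|^{-a_j}. \tag{1.2}$$

The function $H(x,u)$ is $C^1$ away from the coordinate hyperplanes. At the points occurring in (1.1) it satisfies

$$|H|+\sum_i|x_i\partial_{x_i}H|+\sum_j|u_j\partial_{u_j}H|\le A\prod_j|u_j|^{-a_j}. \tag{1.3}$$

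The Fourier transform of a measure on a surface has this form, with the direction of the frequency among the parameters. The basic question, which goes back to Arnold, is whether the decay rate at $t=0$ persists uniformly for small $t$.

For smooth densities, Karpushkin [K] proved that it does when $n=2$, with the exact power of the logarithm. Varchenko [V] showed that it need not when $n\ge3$. Related two-dimensional results are in [PSS], [G2] and [IM].

Less is known for singular densities. Pramanik [Pr] showed that weighted integrals in the plane can be unstable when the weight contains a positive power of an analytic function. Pramanik and Yang [PrY] treated a fixed phase. Greenblatt [G1] treated linear perturbations of a phase $S(x)$ on ${\bf R}^2$, with density $K(x)g(S(x))$, where

$$|g(z)|+|zg'(z)|\le A|z|^\alpha,\qquad |K(x)|+|x||\nabla K(x)|\le A|x|^\beta. \tag{1.4}$$

He obtained the expected exponent when it is less than $\frac13+\frac1{3o}$, where $o$ is the order of $S$ at the origin. In [G3] he allowed general products of powers of analytic functions. There the expected exponent is obtained when it is less than $\frac13$, under an additional integrability condition, and the question of passing $\frac13$ is raised.

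We prove that in the plane, stability holds for all densities built from negative powers. There is no threshold of this kind and no loss in the logarithm. The perturbation need not be linear, and it may move the singular set of the density. Write $L(\epsilon)=\ln(2+1/\epsilon)$.

**Theorem 1.1.** *Let $n=2$. Suppose that for some $\delta>0$, some integer $d\ge0$ and some neighborhood $U$ of the origin,*

$$\int_{\{x\in U:\,|f_0(x)|\le\epsilon\}}W_0\,dx\le C\epsilon^\delta L(\epsilon)^d\qquad(\epsilon>0). \tag{1.5}$$

*Then for every sufficiently small $B$ there is a $C'$ such that the following hold for all sufficiently small $t$.*

**a)** *For all $c\in{\bf R}$ and $\epsilon>0$,*

$$\int_{\{x\in B:\,|F_0(x,t)-c|\le\epsilon\}}W_t\,dx\le C'\epsilon^\delta L(\epsilon)^d. \tag{1.6}$$

**b)** *If $\delta<1$, then for every $H$ satisfying (1.3),*

$$|I(\lambda,t)|\le C'A(1+|\lambda|)^{-\delta}\big(\ln(2+|\lambda|)\big)^d. \tag{1.7}$$

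When $(\delta,d)$ is the best pair in (1.5), the estimate (1.7) is sharp, as we show in Section 7.

In higher dimensions Theorem 1.1 fails by [V]. It becomes true once (1.5) is replaced by its complex counterpart. For a small ball ${\bf B}\subset{\bf C}^n$ centered at the origin, let

$$J(\epsilon)=\int_{\bf B}e^{-|f_0|^2/\epsilon^2}\prod_{j=1}^N|f_j|^{-2a_j}\,dV. \tag{1.8}$$

**Theorem 1.2.** *Let $n\ge1$, and suppose $J$ is finite. Then for every sufficiently small $B$ there is a $C'$ such that the following hold for all sufficiently small $t$.*

**a)** *For all $c\in{\bf R}$ and $\epsilon>0$,*

$$\int_{\{x\in B:\,|F_0(x,t)-c|\le\epsilon\}}W_t\,dx\le C'J(\sqrt\epsilon).$$

**b)** *If $J(\epsilon)\le C\epsilon^{2\delta}L(\epsilon)^d$ with $0<\delta<1$, then (1.7) holds.*

The best $\delta$ in part b) is the log canonical threshold of $f_0$ relative to the weight, and $d+1$ is its multiplicity. Thus Theorem 1.2 is a real, endpoint relative of the semicontinuity theorem of Demailly and Kollár [DK], which concerns complex integrals below the threshold.

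For Fourier transforms, Theorem 1.1 says that it is enough to examine one direction at a time.

**Corollary 1.3.** *Let $\Gamma(x,t)$ be a real-analytic family of maps from a neighborhood of $0\in{\bf R}^2$ to ${\bf R}^m$, with $\Gamma(0,0)=0$. Let $0<\delta<1$. Suppose that for each unit vector $v$, (1.5) holds for $f_0=v\cdot\Gamma(\cdot,0)$, with $C$ and $U$ allowed to depend on $v$. Then for small $B$ and $t$, and all $\xi\in{\bf R}^m$,*

$$\Big|\int_Be^{i\xi\cdot\Gamma(x,t)}H(x,F_1,\dots,F_N)\,dx\Big|\le C'A(1+|\xi|)^{-\delta}\big(\ln(2+|\xi|)\big)^d.$$

Suppose for instance that the surface is a graph in ${\bf R}^3$ and $W_0\in L^{1/(1-\delta)}$. Then Hölder's inequality gives the hypothesis in every direction except the normal one. So for densities with nonpositive exponents on a full disc, the restriction to exponents below $\frac13$ in [G3] can be dropped.

For the densities (1.4) we obtain the exact uniform rate, whatever the signs of $\alpha$ and $\beta$. Let $S(x,t)$ be real-analytic, and suppose $S=S(\cdot,0)$ is nonconstant with $S(0)=0$ and $\nabla S(0)=0$. Put $a=\max(-\alpha,0)$ and $b=\max(-\beta,0)$. Assume that $|S|^{-a}|x|^{-b}$ is locally integrable. Define $(\delta,d)$ by requiring, for small $r$ and $\epsilon$,

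$$\int_{\{|x|<r,\ |S|\le\epsilon\}}|S|^{-a}|x|^{-b}\,dx\approx\epsilon^\delta L(\epsilon)^d. \tag{1.9}$$

Then $\delta<1$, except when $a=b=0$ and $S$ has nondegenerate Hessian.

**Corollary 1.4.** *Suppose $\delta<1$. If $K$ is supported near the origin and $t$ is small, then for all $\lambda\in{\bf R}^3$,*

$$\Big|\int e^{i(\lambda_1S(x,t)+\lambda_2x_1+\lambda_3x_2)}g(S(x,t))K(x)\,dx\Big|\le CA^2(1+|\lambda|)^{-\delta}\big(\ln(2+|\lambda|)\big)^d.$$

*No faster rate holds for all such families and densities.*

Our results have three limitations. We treat analytic families with finitely many parameters, whereas [K] allows all small analytic perturbations of the phase. We do not treat decay exponents $\delta\ge1$. For $n\ge3$ we claim sharpness only when the real and complex pairs $(\delta,d)$ agree.

The proofs use the complex cells of Binyamini and Novikov [BN] and Berndtsson's positivity theorem [B]. We apply the latter along a degeneration, in the manner of Berndtsson and Lempert [BL]. The main point is that halving the logarithmic coordinates of a cell converts a real volume into a complex one with no loss. That sublevel sets control oscillatory integrals when $\delta<1$ is a known principle; see [BGZZ]. We prove a version of it for the amplitudes (1.3).

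## 2. The cell decomposition theorem and some consequences.

A *cell* ${\cal C}\subset{\bf C}^\ell$ is built one coordinate at a time. Given $z_1,\dots,z_{i-1}$, the coordinate $z_i$ ranges over one of

$$\{0\},\qquad \{0<|z_i|<|r_i|\},\qquad \{|r_i^-|<|z_i|<|r_i|\}.$$

We call $z_i$ *trivial*, *punctured* or *annular* accordingly. The radii are bounded, nowhere vanishing holomorphic functions of $z_1,\dots,z_{i-1}$, with $|r_i^-|<|r_i|$.

For $\kappa>1$, the extension ${\cal C}(\kappa)$ is obtained by replacing $r_i$ with $\kappa r_i$ and $r_i^-$ with $r_i^-/\kappa$. It is defined when the radii continue to the enlarged bases with the same properties. Let ${\cal C}_+$ be the set of points of ${\cal C}$ whose nontrivial coordinates are positive. The cell is *real* if its radii are positive on ${\cal C}_+$.

The following combines the real cellular parametrization theorem and the monomialization lemma of [BN]. Full discs are also allowed there. We split each of them into its center and a punctured disc.

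**Theorem 2.1** ([BN]). *Let $P\subset{\bf C}^\ell$ be a polydisc centered at the origin. Let $h_1,\dots,h_M$ be bounded holomorphic functions on $P$ that are real at real points. Then a neighborhood of the origin in ${\bf R}^\ell$ is covered by finitely many sets $\Psi({\cal C}_+)$. Here ${\cal C}$ is a real cell, $\Psi:{\cal C}(4)\to P$ is holomorphic and real on ${\cal C}(4)_+$, and the following hold.*

**a)** *$\Psi_i(z)=\pm z_i^{q_i}+\theta_i(z_1,\dots,z_{i-1})$, where the $q_i$ are positive integers.*

**b)** *Each $h_m\circ\Psi$ is identically zero or nowhere zero on ${\cal C}(4)$.*

**c)** *Each radius, and each nonzero $h_m\circ\Psi$, has the form $z^\gamma e^{u(z)}$. Here $z^\gamma$ is a Laurent monomial in the nontrivial coordinates, and $u$ is holomorphic and bounded on ${\cal C}(2)$.*

**d)** *The set ${\cal C}_+$ and the restriction of $\Psi$ to it are globally subanalytic.*

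We call a function of the form in c) *monomial*. Implied constants may depend on the finitely many cells. By a), $\Psi$ is injective on ${\cal C}(4)_+$.

**Lemma 2.2.** *There is a $c_0>0$ such that for every $\zeta\in{\cal C}$, the polydisc $\{z:|z_i-\zeta_i|\le c_0|\zeta_i|\}$ lies in ${\cal C}(2)$. Consequently $z_i\partial_ih/h$ is bounded on ${\cal C}$ for every monomial function $h$.*

**Proof.** We induct on $\ell$. Suppose the claim holds for the base, with constant $c_1$. By Cauchy's estimates, the last radii change by a factor $1+O(c_0)$ on the polydisc of relative size $c_0\le c_1/2$. The first claim follows on taking $c_0$ small. The second follows from Cauchy's estimates applied to $u$. ∎

Attach a parameter $\sigma_i\in(0,1)$ to each annular coordinate. Attach a parameter $e_i\in{\bf C}$, with ${\rm Re}\,e_i>0$, to each punctured coordinate. Define $\zeta=\zeta(\sigma,e)$ recursively by

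$$\ln\zeta_i=\ln r_i(\zeta)-e_i\quad\text{(punctured)},$$
$$\ln\zeta_i=(1-\sigma_i)\ln r_i(\zeta)+\sigma_i\ln r_i^-(\zeta)\quad\text{(annular)}. \tag{2.1}$$

The logarithm of a radius $z^\gamma e^u$ here means $\gamma\cdot\ln\zeta+u(\zeta)$, with $u$ chosen real on ${\cal C}_+$. Then $\zeta(\sigma,e)$ lies in ${\cal C}$ and is holomorphic in $e$. Its first $i$ coordinates depend only on their own parameters. The real values of $e$ parametrize ${\cal C}_+$ bijectively. Let ${\bf 1}=(1,\dots,1)$.

**Lemma 2.3.** **a)** *There are functions $\Lambda_i(\sigma,e)$, linear in $e$ and affine in each $\sigma_j$, such that for every nontrivial coordinate*

$$-\ln|\zeta_i(\sigma,e)|=\Lambda_i(\sigma,{\rm Re}\,e)+O(1),$$

*uniformly in $\sigma$ and $e$.*

**b)** *Let $h$ be a bounded monomial function with $\inf_{{\cal C}_+}|h|=0$. Then $h(\zeta(\sigma,e+w{\bf 1}))\to0$ as $w\to+\infty$, for every $\sigma$ and $e$.*

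**Proof.** Let $\gamma_i$ and $\gamma_i^-$ be the exponents of $r_i$ and $r_i^-$. Put $\Lambda_i=\gamma_i\cdot\Lambda+e_i$ for a punctured coordinate. Put $\Lambda_i=((1-\sigma_i)\gamma_i+\sigma_i\gamma_i^-)\cdot\Lambda$ for an annular one. Part a) follows from (2.1) by induction on $i$.

For b), let $\gamma$ be the exponent of $h$, and let $p(\sigma,e)=\gamma\cdot\Lambda(\sigma,e)$ for real $e$. Since $h$ is bounded, $p$ is bounded below. Since $p$ is homogeneous in $e$, it follows that $p\ge0$.

The function $p$ is affine in each variable separately, and its domain is a product of open intervals. So if $p$ vanished at one point, varying one variable at a time would show that $p\equiv0$. Then $|h|\approx1$ on ${\cal C}_+$, contrary to assumption. Hence $p(\sigma,{\bf 1})>0$, and b) follows from a). ∎

## 3. Uniform bounds for sublevel sets.

We use the following consequence of Theorem 1.1 of [B]. That theorem says that a bundle of weighted Bergman spaces is positively curved, so its dual is negatively curved. The assumption of strict plurisubharmonicity in [B] is removed by adding a small multiple of $|w|^2+|x|^2$ to the weight.

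**Lemma 3.1** ([B]). *Let $\Omega\subset{\bf C}$ be open, and let $\varphi(w,x)$ be smooth and plurisubharmonic on $\Omega\times\overline{\bf B}$. For holomorphic $h$ on ${\bf B}$, put $\|h\|_w^2=\int_{\bf B}|h|^2e^{-\varphi(w,\cdot)}\,dV$. Let $X_1,\dots,X_M:\Omega\to{\bf B}$ be holomorphic, let $c_1,\dots,c_M$ be constants, and define*

$$\xi_w(h)=\sum_\nu c_\nu h(X_\nu(w)).$$

*Then the logarithm of the dual norm $\|\xi_w\|_w^*$ is a subharmonic function of $w$.*

In the next proposition we do not require $f_0(0)=0$.

**Proposition 3.2.** *Suppose $J$ is finite. There are neighborhoods $B$ and $T$ of the origin in ${\bf R}^n$ and ${\bf R}^k$ such that for all $t\in T$ and $\epsilon>0$,*

$$\int_{\{x\in B:\,|F_0(x,t)|\le2\epsilon\}}W_t\,dx\le CJ(\sqrt\epsilon). \tag{3.1}$$

**Proof.** Shrinking ${\bf B}$ only decreases $J$. So we may assume that the $F_j$ are holomorphic near $\overline{\bf B}\times\overline{P'}$ for some polydisc $P'\subset{\bf C}^k$. Choose a polydisc $P''$ with closure in ${\bf B}$.

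*Step 1: reduction to a sum.* Apply Theorem 2.1 on $P'\times P''$, with the variables ordered $(t,x)$, to the functions $F_0,\dots,F_N,t_1,\dots,t_k$. Write $z=(z',z'')$ and $\Psi(z)=(\tau(z'),X(z))$.

Discard the cells in which some coordinate of $z''$ is trivial. For each $t$ they cover a null set of $x$. Discard also the cells for which $0$ is not in the closure of $\tau({\cal C}_+)$, and choose $T$ disjoint from these finitely many closures.

Fix a remaining cell. No $F_j\circ\Psi$ vanishes identically on it. Otherwise $F_j(\cdot,t)\equiv0$ for values of $t$ tending to $0$, which would give $f_j\equiv0$. Define

$$\omega(z)=\prod_{j=1}^N|F_j(\Psi(z))|^{-a_j}\prod_{i>k}|z_i|^{q_i}.$$

On ${\cal C}(2)$, both $\omega$ and $|F_0\circ\Psi|$ are comparable to products of real powers of the $|z_i|$.

Fix $t\in T$. At most one point $z'$ of the positive base has $\tau(z')=t$. The Jacobian of $z''\mapsto X(z',z'')$ is $\pm\prod_{i>k}q_iz_i^{q_i-1}$. So the contribution of the cell to (3.1) is at most

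$$C\int_\Sigma\omega(z',z'')\prod_{i>k}\frac{dz_i}{z_i},\qquad \Sigma=\{z'':(z',z'')\in{\cal C}_+,\ |F_0\circ\Psi|\le2\epsilon\}.$$

Choose a maximal subset of $\Sigma$ that is $1$-separated in the coordinates $\ln z_i$. The integral is at most a constant times the sum of $\omega$ over this subset. Let $z^1,\dots,z^M\in{\cal C}_+$ be any finitely many of the corresponding points, and put $\omega_\nu=\omega(z^\nu)$. It suffices to prove, with $C$ independent of the points and of $M$, that

$$\sum_\nu\omega_\nu\le CJ(\sqrt\epsilon). \tag{3.2}$$

*Step 2: halving the logarithms.* Write $z^\nu=\zeta(\sigma^\nu,e^\nu)$ with $e^\nu$ real. For ${\rm Re}\,w>0$ put

$$\zeta^\nu(w)=\zeta\big(\sigma^\nu,\tfrac12e^\nu+w{\bf 1}\big),\qquad X_\nu(w)=X(\zeta^\nu(w)).$$

The points $z^\nu$ share their base coordinates. So the points $\zeta^\nu(w)$ share base coordinates $\zeta'(w)$. Put $t(w)=\tau(\zeta'(w))$.

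Each coordinate of $\tau$ is either identically zero or a bounded monomial function with infimum $0$ on ${\cal C}_+$. Hence Lemma 2.3 b) gives

$$t(w)\to0\quad\text{as }w\to+\infty. \tag{3.3}$$

On the line ${\rm Re}\,w=1$, Lemma 2.3 a) gives

$$\ln|\zeta_i^\nu(w)|=\tfrac12\ln z_i^\nu+O(1). \tag{3.4}$$

For $w$ on this line, let $\Pi_\nu$ be the polydisc in the variables $z''$ of relative size $c_0$ about $\zeta^\nu(w)$. By Lemma 2.2, $\{\zeta'(w)\}\times\Pi_\nu\subset{\cal C}(2)$. By (3.4), on this set

$$\omega^2\approx\omega_\nu,\qquad |F_j\circ\Psi|^2\approx|F_j(\Psi(z^\nu))|\quad(0\le j\le N). \tag{3.5}$$

In particular $|F_0\circ\Psi|^2\le C\epsilon$ there. By (3.4) and the separation of the $z^\nu$, the $\Pi_\nu$ have bounded overlap.

By (3.5) we can also choose $\eta>0$ such that $|F_j\circ\Psi|\ge\eta$ on all these polydiscs, for all $w$ on the line. The number $\eta$ depends on the chosen points, but no constant below depends on $\eta$.

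*Step 3: subharmonicity.* We apply Lemma 3.1 on the right half plane with $c_\nu=\omega_\nu$ and

$$\varphi(w,x)=\frac{|F_0(x,t(w))|^2}{\epsilon}+\sum_{j=1}^Na_j\ln\big(|F_j(x,t(w))|^2+\eta^2\big).$$

This weight is plurisubharmonic because $a_j\ge0$.

Let ${\rm Re}\,w=1$, and let $h$ be holomorphic on ${\bf B}$. The volume of $\Pi_\nu$ is comparable to $\prod_{i>k}|\zeta_i^\nu|^2$. So the mean value inequality and (3.5) give

$$\omega_\nu|h(X_\nu(w))|^2\le C\int_{\Pi_\nu}\big(|h|^2e^{-\varphi(w,\cdot)}\big)\circ X\ \Big|\det\frac{\partial X}{\partial z''}\Big|^2\,dV(z'').$$

The map $z''\mapsto X(\zeta'(w),z'')$ is at most $\prod q_i$ to one. Summing over $\nu$ and using bounded overlap, we get

$$\sum_\nu\omega_\nu|h(X_\nu(w))|^2\le C\|h\|_w^2.$$

By the Cauchy–Schwarz inequality,

$$(\|\xi_w\|_w^*)^2\le C\sum_\nu\omega_\nu\qquad({\rm Re}\,w=1). \tag{3.6}$$

The function $\|\xi_w\|_w^*$ is bounded on the half plane, since $\varphi$ is bounded above and the $X_\nu(w)$ stay in $P''$. By Lemma 3.1 and the Phragmén–Lindelöf principle, (3.6) therefore holds, with the same constant, for all ${\rm Re}\,w\ge1$.

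Testing $\xi_w$ on $h=1$ now gives

$$\Big(\sum_\nu\omega_\nu\Big)^2\le C\Big(\sum_\nu\omega_\nu\Big)\int_{\bf B}e^{-\varphi(w,x)}\,dV(x).$$

Let $w\to+\infty$. By (3.3) and bounded convergence, the integral tends to

$$\int_{\bf B}e^{-|f_0|^2/\epsilon}\prod_j(|f_j|^2+\eta^2)^{-a_j}\,dV\le J(\sqrt\epsilon).$$

This proves (3.2). ∎

**Proof of Theorem 1.2 a).** Apply Proposition 3.2 to $F_0-c$, regarding $c$ as one more parameter. This gives the estimate, with $2\epsilon$ in place of $\epsilon$ on the left, for $|c|<c_1$. Shrink $B$ and $T$ so that $|F_0|<c_1$ on $B\times T$.

Now let $c$ be arbitrary. If $\{x\in B:|F_0-c|\le\epsilon\}$ contains a point $x_0$, then it is contained in $\{|F_0-F_0(x_0,t)|\le2\epsilon\}$. The estimate follows. ∎

## 4. From sublevel sets to oscillatory integrals.

**Proposition 4.1.** *Let $B'$ be a small ball about the origin. For every sufficiently small $B$ there are constants $C$ and $M$ with the following property. For each small $t$ there are real numbers $\theta_1,\dots,\theta_M$ such that*

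$$|I(\lambda,t)|\le CA\sum_{m=1}^M\int_{B'}\min\big(1,|\lambda(F_0(x,t)-\theta_m)|^{-1}\big)\,W_t(x)\,dx. \tag{4.1}$$

**Proof.** Introduce a new variable $s$. Apply Theorem 2.1, with the variables ordered $(t,s,x)$, to the functions

$$s-F_0,\quad F_1,\dots,F_N,\quad x_1,\dots,x_n,\quad \partial_{x_1}F_0,\dots,\partial_{x_n}F_0.$$

Take the polydisc so small that its real points have $x\in B'$. For small $B$ and $t$, the graph $\{(t,F_0(x,t),x):x\in B\}$ is covered by cells on which $s-F_0$ vanishes identically.

Fix $t$. The positive fiber of such a cell over $t$ maps injectively to $x$-space, by a map we call $X$. Fibers of dimension less than $n$ cover null sets, and we ignore them.

Consider a fiber of dimension $n$. For small $t$ the function $F_0(\cdot,t)$ is nonconstant, so the cell coordinate $v$ corresponding to $s$ is nontrivial. Hence exactly one of the coordinates corresponding to $x$ is trivial, say the one corresponding to $x_p$. Call the others $y=(y_i)_{i\ne p}$. On the fiber we have

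$$F_0=\theta\pm v^q,$$

where $\theta$ depends only on $t$ and the cell.

Let ${\cal J}$ be the Jacobian of $X$. We have $dF_0\wedge\bigwedge_{i\ne p}dx_i=\pm\partial_{x_p}F_0\,dx$. So Theorem 2.1 a) gives

$${\cal J}\cdot(\partial_{x_p}F_0)\circ\Psi=\pm\,qv^{q-1}\prod_{i\ne p}q_iy_i^{q_i-1}.$$

Thus $(\partial_{x_p}F_0)\circ\Psi$ is not identically zero, and ${\cal J}$ is monomial. The functions $x_i\circ\Psi$ and $F_j\circ\Psi$ are monomial too, because $X$ has open image.

Let $\psi(v,y)$ be the amplitude of (1.1) in these coordinates, multiplied by $|{\cal J}|$. By (1.3) and Lemma 2.2,

$$|\psi|+|v\partial_v\psi|\le CA\,(W_t\circ X)\,|{\cal J}|. \tag{4.2}$$

Order the cells, and assign each $x\in B$ to the first fiber that covers it. The part $E$ of our fiber that is used belongs to a globally subanalytic family. So for every $t$ and $y$, the set $\{v:(v,y)\in E\}$ is a union of a bounded number of intervals and points.

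Fix $y$ and a dyadic interval $v\approx2^{-l}$ that meets this set. Let $v_0$ be a point of the intersection. We estimate either trivially or by one integration by parts. By (4.2), the integral of $e^{\pm i\lambda v^q}\psi$ over the intersection is at most

$$CA\,2^{-l}\min\big(1,|\lambda v_0^q|^{-1}\big)\,\big((W_t\circ X)|{\cal J}|\big)(v_0,y).$$

By Lemma 2.2, the interval $|v-v_0|\le c_0v_0$ lies in the fiber of ${\cal C}(2)_+$ with the same $y$. The last expression is comparable to the integral over this interval of $A\min(1,|\lambda v^q|^{-1})(W_t\circ X)|{\cal J}|$. These intervals have bounded overlap as $l$ varies.

Sum over $l$ and integrate in $y$. Since $X$ maps the fiber of ${\cal C}(2)_+$ injectively into $B'$, changing variables back gives one term of (4.1). ∎

Now suppose that (1.6) holds on $B'$ with $\delta<1$. Since $L$ is decreasing, for $|\lambda|\ge1$ each integral in (4.1) is at most

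$$C\sum_{l\ge0}2^{-l}\big(2^l/|\lambda|\big)^\delta L\big(2^l/|\lambda|\big)^d\le C|\lambda|^{-\delta}\big(\ln(2+|\lambda|)\big)^d.$$

For $|\lambda|\le1$, use (1.6) with $\epsilon=1$ to bound $\int_BW_t$. Thus (1.6) implies (1.7). This proves Theorem 1.2 b), and it reduces Theorem 1.1 to its part a).

## 5. Proof of Theorem 1.1 outside one exceptional case.

From now on $n=2$. In proving (1.6) we may discard each $F_j$, $j\ge1$, for which $a_j=0$ or $f_j(0)\ne0$. We may also assume that $(\delta,d)$ is the best pair in (1.5).

Let $\pi:Y\to{\bf C}^2$ be the minimal sequence of point blowups, starting with the origin, after which $f_0f_1\cdots f_N$ has normal crossings. Complex conjugation lifts to $Y$. A *component* is an exceptional curve or the strict transform of a branch of $f_0\cdots f_N=0$.

Call a component *real* if it is invariant under conjugation. A real component contains a real arc. A nonreal component contains no real point, and two real components can meet only at a real point.

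For a component $E$ put

$$\kappa_s(E)=1+{\rm ord}_E(\det\pi')-s\,{\rm ord}_Ef_0-\sum_{j\ge1}a_j\,{\rm ord}_Ef_j.$$

In local coordinates on $Y$, the integrands in (1.5) and (1.8) involve only monomials and units. The usual computation (compare [AGV], Chapter 7) gives the following two facts.

**(R)** We have $\kappa_0(E)>0$ for every real $E$. The exponent $\delta$ is the largest $s$ such that $\kappa_s(E)\ge0$ for every real $E$. Moreover $d=1$ if two real components with $\kappa_\delta=0$ meet, and $d=0$ otherwise.

**(C)** Suppose that $\kappa_0(E)>0$ and $\kappa_\delta(E)\ge0$ for every component $E$. Suppose also that at most $d+1$ components with $\kappa_\delta=0$ pass through any point. Then $J(\epsilon)\le C\epsilon^{2\delta}L(\epsilon)^d$.

Let $D=\delta\,{\rm div}f_0+\sum_{j\ge1}a_j\,{\rm div}f_j$. We say that we are in the *exceptional case* if $D$ has multiplicity $2$ at the origin and its tangent cone consists of a nonreal line and its conjugate.

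**Lemma 5.1.** *Outside the exceptional case, $\kappa_\delta(E)>0$ for every nonreal component $E$.*

**Proof.** Let $\mu$ be the multiplicity of $D$ at the origin. The first exceptional curve $E_1$ is real, and $\kappa_\delta(E_1)=2-\mu$. Hence $\mu\le2$.

Let $E$ be nonreal. Follow the infinitely near points that lead to $E$, and let $p$ be the first nonreal one. It lies on the exceptional curve $G$ obtained by blowing up a real point $q$. No other exceptional curve passes through $p$, since the others meet $G$ at real points.

Let $D'$ be the strict transform of $D$ after this blowup. Multiplicities of strict transforms do not increase, so

$$2(D'\cdot G)_p=(D'\cdot G)_p+(D'\cdot G)_{\bar p}\le D'\cdot G\le\mu\le2. \tag{5.1}$$

Suppose first that $(D'\cdot G)_p<1$. Take coordinates $(u,v)$ at $p$ with $G=\{u=0\}$. By the Weierstrass preparation theorem, $D'=\sum b_i\,{\rm div}\,g_i$, where $g_i$ is a monic polynomial in $v$ of degree $m_i$, and $\sum b_im_i<1$.

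Choose $\eta>0$ with $(1+\eta)\sum b_im_i<1$. Factor the $g_i$ into linear factors in $v$ and apply Hölder's inequality. This shows that $\int\prod|g_i|^{-2(1+\eta)b_i}\,dV(v)$ is bounded uniformly in $u$. Therefore

$$|u|^{-2c}\prod_i|g_i|^{-2(1+\eta)b_i}$$

is integrable near $p$ for every $c<1$. Let $k_E$ be the order along $E$ of the Jacobian of the map from $Y$ to the $(u,v)$ plane. Pulling back to $Y$ and letting $c\to1$ gives

$$1+k_E-{\rm ord}_Eu-(1+\eta)\,{\rm ord}_ED'\ge0.$$

On the other hand,

$$\kappa_\delta(E)=1+k_E-(1-\kappa_\delta(G))\,{\rm ord}_Eu-{\rm ord}_ED'.$$

Since $G$ is real, $\kappa_\delta(G)\ge0$. Since $p$ lies on $D'$, we have ${\rm ord}_ED'>0$. It follows that $\kappa_\delta(E)\ge\eta\,{\rm ord}_ED'>0$.

It remains to consider equality throughout (5.1). Then $\mu=2$, $\kappa_\delta(E_1)=0$, and the strict transform of $D$ has multiplicity $2$ at $q$.

Suppose $q$ is not the origin. Then the strict transform also has multiplicity $2$ at the real point of $E_1$ lying under $q$. Blowing up that point produces a real component with $\kappa_\delta=2-(2+1)<0$, which contradicts (R).

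So $q$ is the origin, and $D'$ meets $E_1$ only at $p$ and $\bar p$. This is the exceptional case. ∎

Outside the exceptional case, (R) and Lemma 5.1 give the hypotheses of (C), since $\kappa_0\ge\kappa_\delta$. Theorem 1.2 a) then gives (1.6).

## 6. The exceptional case.

An example is $f_0=(x_1^2+x_2^2)^m$. Here $J$ carries a logarithm that the real integral does not, so a further argument is needed. We prove (1.6) with $d=0$. As in Section 3, we may absorb $c$ into the parameters and take $c=0$.

After a linear change of variables, we have $Q=x_1^2+x_2^2$ and

$$f_j=c_jQ^{k_j}+O(|x|^{2k_j+1}),\qquad c_j\ne0,\qquad \delta k_0+\sum_{j\ge1}a_jk_j=1. \tag{6.1}$$

Let $\Delta$ be the Laplacian in $x$. The function $\Delta^{k_0-1}f_0$ has a nondegenerate critical point at the origin. By the implicit function theorem, we can translate $x$ by an analytic function of $t$ so that

$$\nabla\Delta^{k_0-1}F_0(0,t)=0. \tag{6.2}$$

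Write

$$F_j=\sum_{|\gamma|<2k_j}b_{j\gamma}(t)x^\gamma+R_j(x,t),\qquad \rho=\max_{j,\gamma}|b_{j\gamma}(t)|^{1/(2k_j-|\gamma|)},$$

where $R_j=O(|x|^{2k_j})$. Then $\rho\to0$ as $t\to0$.

Let $M$ be large. If $x$ and $t$ are small and $|x|\ge M\rho$, then $|F_j|\approx|x|^{2k_j}$ for every $j$. By (6.1), the contribution of this region to (1.6) is at most

$$C\int_{|x|^{2k_0}\le C\epsilon}|x|^{2\delta k_0-2}\,dx\le C\epsilon^\delta.$$

We may now assume $\rho>0$, and consider $x=\rho X$ with $|X|\le M$. Define

$$G_j(X;\beta,\rho,t)=\sum_{|\gamma|<2k_j}\beta_{j\gamma}X^\gamma+\rho^{-2k_j}R_j(\rho X,t).$$

This is analytic in all its variables, including at $\rho=0$. It equals $\rho^{-2k_j}F_j(\rho X,t)$ when $\beta_{j\gamma}=b_{j\gamma}(t)\rho^{|\gamma|-2k_j}$.

That value of $\beta$ lies in a fixed compact set ${\cal S}$. It consists of the real $\beta$ with $\max|\beta_{j\gamma}|=1$ for which the polynomials

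$$g_j(X)=G_j(X;\beta,0,0)=c_jQ^{k_j}+\sum_{|\gamma|<2k_j}\beta_{j\gamma}X^\gamma$$

satisfy $\nabla\Delta^{k_0-1}g_0(0)=0$.

We need the following result of de Fernex, Ein and Mustață ([dFEM], Corollary 3.6).

> Let $V\subset{\bf P}^2$ be a curve of degree $m$, possibly nonreduced, with log canonical threshold $c$. Suppose $({\bf P}^2,cV)$ is Kawamata log terminal (klt) outside a finite set. Then $c\ge2/m$, and equality forces $V$ to be a union of lines through one point.

Recall that $\sum b_i\,{\rm div}\,h_i$ is klt precisely when $\prod|h_i|^{-2b_i}$ is locally integrable.

**Lemma 6.1.** *Let $\beta\in{\cal S}$. On any ball in ${\bf C}^2$, the integral (1.8) formed with the $g_j$ is at most $C\epsilon^{2\delta}$ for all $\epsilon>0$.*

**Proof.** Let ${\cal D}$ be the closure in ${\bf P}^2$ of $\delta\,{\rm div}\,g_0+\sum_{j\ge1}a_j\,{\rm div}\,g_j$. By (6.1) it has degree $2$. It is invariant under conjugation, and it meets the line at infinity only at the two nonreal points where $Q=0$.

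We first show that ${\cal D}$ is not supported on lines through one point. Suppose it were. Each of the lines would pass through one of these two points at infinity. By conjugation symmetry, the lines would be the two components of $Q(X-p)=0$ for some real $p$. Then $g_j=c_jQ(X-p)^{k_j}$ for every $j$. The condition on $\nabla\Delta^{k_0-1}g_0(0)$ gives $p=0$. Hence $\beta=0$, which is impossible.

Next suppose that some component of ${\cal D}$ has coefficient at least $1$. If it were a line, it would be nonreal, and together with its conjugate it would make up all of ${\cal D}$. We have just excluded this. So it is an irreducible, and hence smooth, conic $\{h=0\}$, and it equals ${\cal D}$. Each $g_j$ is then a constant multiple of $h^{k_j}$. Using $h$ as a local coordinate, we bound the integral by

$$C\int_{\bf C}e^{-c|h|^{2k_0}/\epsilon^2}|h|^{2\delta k_0-2}\,dV(h)=C'\epsilon^{2\delta}.$$

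Finally, suppose that all coefficients of ${\cal D}$ are less than $1$. We claim that ${\cal D}$ is klt. If it is not, some divisor on a log resolution has nonpositive log discrepancy. This condition and the condition $\deg{\cal D}=2$ are linear in the coefficients, and are defined over ${\bf Q}$. So we may preserve both while moving the coefficients to rational numbers in $(0,1)$.

The new divisor is $(2/m)V$ for a curve $V$ of degree $m$, and the threshold $c$ of $V$ is at most $2/m$. All coefficients of $cV$ are less than $1$, so $cV$ is klt outside a finite set. By [dFEM], $V$ is a union of concurrent lines, which we have excluded. This proves the claim.

Thus $|g_0|^{-2\delta}\prod_{j\ge1}|g_j|^{-2a_j}$ is locally integrable. The lemma follows from the inequality $e^{-|g_0|^2/\epsilon^2}\le C\epsilon^{2\delta}|g_0|^{-2\delta}$. ∎

Apply Proposition 3.2 to the family $G_j$ at each point $(X_0;\beta,0,0)$ with $|X_0|\le M$ and $\beta\in{\cal S}$. By Lemma 6.1 and compactness, for all small $\rho$ and $t$, all $\beta\in{\cal S}$ and all $\epsilon>0$,

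$$\int_{\{|X|\le M,\ |G_0|\le\epsilon\}}\prod_{j\ge1}|G_j|^{-a_j}\,dX\le C\epsilon^\delta.$$

We now scale back, using (6.1). The region $|x|\le M\rho$ contributes at most

$$C\rho^{2\delta k_0}\big(\epsilon\rho^{-2k_0}\big)^\delta=C\epsilon^\delta$$

to (1.6). This completes the proof of Theorem 1.1. ∎

## 7. Proofs of the corollaries, and sharpness.

**Proof of Corollary 1.3.** Apply Theorem 1.1 b) to $F_0=v\cdot\Gamma(x,t)$ near each point $v$ of the unit sphere, regarding $v$ as an additional parameter. Finitely many of the resulting neighborhoods cover the sphere. Take $B$ and $t$ small enough for all of them. ∎

**Proof of the estimate in Corollary 1.4.** Take $F_1=S(x,t)$ and $F_2=|x|^2$, with $a_1=a$ and $a_2=b/2$. Put

$$H(x,u)=g(u_1)K(x)|x|^b|u_2|^{-b/2}.$$

By (1.4), this satisfies (1.3) with constant $CA^2$. We apply Corollary 1.3 to $\Gamma=(S(x,t)-S(0,0),x_1,x_2)$.

For $v=(\pm1,0,0)$, its hypothesis is (1.9). For any other $v$, the function $f=v\cdot\Gamma(\cdot,0)$ has nonzero gradient at the origin.

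Since $|S|\le C|x|^2$, the integral in (1.9) is at least $c\,\epsilon^{1-a-b/2}$. Hence $\delta\le1-a-b/2$. Also, splitting at $|x|=\sqrt\epsilon$ shows that $\int_{|f|\le\epsilon}|x|^{-b}\,dx\le C\epsilon^{1-b/2}$. Therefore, near the origin and for $\epsilon\le1$,

$$\int_{|f|\le\epsilon}|S|^{-a}|x|^{-b}\,dx\le\int_{|S|\le\epsilon}|S|^{-a}|x|^{-b}\,dx+\epsilon^{-a}\int_{|f|\le\epsilon}|x|^{-b}\,dx\le C\epsilon^\delta L(\epsilon)^d.$$

So the hypothesis holds in every direction. ∎

**Sharpness.** In any dimension, take the amplitude $\chi W_0$, where $\chi\ge0$ is smooth and supported in $B$, with $\chi(0)>0$. Integrating against a Fejér kernel gives

$$\int_{|f_0|\le\epsilon}\chi W_0\,dx\le C\epsilon\int_{|\lambda|\le1/\epsilon}|I(\lambda,0)|\,d\lambda. \tag{7.1}$$

Suppose the left side is comparable to $\epsilon^\delta L(\epsilon)^d$ with $\delta<1$. If $I(\lambda,0)$ were $o(|\lambda|^{-\delta}(\ln|\lambda|)^d)$, the right side would be $o(\epsilon^\delta L(\epsilon)^d)$, a contradiction. So Theorem 1.1 b) is sharp in both the exponent and the logarithm. The same is true of Theorem 1.2 b) whenever the real and complex pairs agree.

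For Corollary 1.4, use the family $S(x-t')+t''$. Choose $t'$ small and nonzero if $\beta>0$, and $t'=0$ otherwise. Choose $t''$ small and nonzero if $\alpha>0$, and $t''=0$ otherwise. Let $g(z)=|z|^\alpha$ and $K=|x|^\beta\chi$, where $\chi\ge0$ is smooth and supported very close to $t'$, with $\chi(t')>0$.

Near $t'$ the density is comparable to $|S(x-t')|^{-a}|x-t'|^{-b}$. By (1.9) and (7.1), the Fourier transform at $(\lambda_1,0,0)$ is not $o(|\lambda_1|^{-\delta}(\ln|\lambda_1|)^d)$. This completes the proof of Corollary 1.4. ∎
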